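\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Asymptotic stability of the Wonham filter:\\ the high signal-to-noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate at which the Wonham filter forgets its initial condition is
studied as the noise level $\sigma$ tends to zero, for every ergodic
finite-state signal and every observation function. The stability
exponent, multiplied by $\sigma^2$, converges to a constant given by
a finite algebraic formula. This closes the gap between the bounds of
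Atar and Zeitouni (1997). For scalar observations their upper bound
is exact unless the model has an invariant subspace. If the constant
is zero, the exponent grows at most logarithmically. It always
converges to the exponent of the noiseless filter, and if the latter
vanishes, it decays polynomially. The results extend to the entire
Lyapunov spectrum.
\end{abstract}

\section{Introduction}\label{s1}

A recursive filter starts from a guess of the initial distribution of
the signal, and is later perturbed by numerical and modelling errors.
It is useful over long periods only if it forgets these
perturbations. One expects accurate observations to speed up the
forgetting, but they can also bring it to a halt. How the memory of
the filter behaves for small noise has not been determined in general,
even for signals with finitely many states.

Let $X$ be a continuous time Markov chain on
$\mathbb{S}=\{1,\dots,n\}$, $n\ge2$, with irreducible intensities
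matrix $\Lambda=(\lambda_{ij})$ and invariant distribution $\mu$. It
is observed through
\begin{equation}\label{obs}
Y_t=\int_0^t h(X_s)\,ds+\sigma W_t ,
\end{equation}
where $h:\mathbb{S}\to\R^d$ is arbitrary and $W$ is a Wiener process
in $\R^d$, independent of $X$. We write $h_i=h(i)$. The Wonham filter
\cite{W} started from a distribution $\nu$ solves
\begin{equation}\label{won}
d\pi^\nu_t(i)=(\pi^\nu_t\Lambda)(i)\,dt+\sigma^{-2}\pi^\nu_t(i)
\big(h_i-\pi^\nu_t(h)\big)\cdot\big(dY_t-\pi^\nu_t(h)\,dt\big),
\qquad \pi^\nu_0=\nu .
\end{equation}
Its \emph{stability exponent} is the nonrandom number
\begin{equation}\label{gam}
\gamma(\sigma)=\lim_{t\to\infty}\frac1t\log\max_{\nu,\beta}
\|\pi^\nu_t-\pi^\beta_t\| ,
\end{equation}
and $1/|\gamma(\sigma)|$ is its memory length.

Delyon and Zeitouni \cite{DZ} related $\gamma(\sigma)$ to the gap
between the top two Lyapunov exponents of the Zakai equation.
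Baxendale, Chigansky and Liptser \cite{BCL} proved that
$\gamma(\sigma)<0$ for every $h$ and every $\sigma>0$. They also
analysed an example from \cite{DZ}, going back to Kaijser \cite{Kai},
whose noiseless filter is unstable. For small $\sigma$ and $d=1$, Atar
and Zeitouni \cite{AZ1} obtained
\begin{align}
\varlimsup_{\sigma\to0}\sigma^2\gamma(\sigma)&\le
-\frac12\sum_i\mu_i\min_{j\ne i}(h_i-h_j)^2,\label{azu}\\
\varliminf_{\sigma\to0}\sigma^2\gamma(\sigma)&\ge
-\frac12\sum_i\mu_i\sum_j(h_i-h_j)^2 .\label{azl}
\end{align}
The two bounds agree for $n=2$, but not in general. If every value of
$h$ is taken at least twice, the first one is zero, and they do not
even determine the order of $\gamma(\sigma)$. A counterpart of
\eqref{azu} for slowly switching chains in discrete time is due to
Chigansky \cite{C}. Later work has produced general conditions for
stability and further upper estimates (see \cite{vH}, \cite{CvH} and
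the recent account \cite{Me}). To our knowledge it leaves the gap
between \eqref{azu} and \eqref{azl} open.

We describe the behaviour of $\gamma(\sigma)$ as $\sigma\to0$ for all
$\Lambda$ and $h$. First,
\[
\lim_{\sigma\to0}\sigma^2\gamma(\sigma)=-\kappa_2 ,
\]
where $\kappa_2$ is computed from the invariant subspaces of a few
explicit matrices. For $d=1$ the limit equals the right-hand side of
\eqref{azu} whenever $\Lambda$ and $\mathrm{diag}(h)$ have no
nontrivial common invariant subspace, in particular whenever $h$ is
one-to-one. In general neither bound is exact.

Second, $\gamma(\sigma)$ converges to the exponent
$\gamma(0)\in[-\infty,0]$ of the noiseless filter. Third, there are
two gaps among the possible orders of magnitude. If $|\gamma(\sigma)|$
is not of order $\sigma^{-2}$, it is $O(\log(1/\sigma))$. If it is not
bounded away from zero, it is $O(\sigma^2\log^3(1/\sigma))$. The
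memory length thus falls into one of four regimes, all of which occur
for a cyclic signal with four states.

The main difficulty is to bound $\gamma(\sigma)$ from below. This is a
question about minors of the Zakai matrix, which have no sign, so
cancellations must be excluded. We show that the observation noise on
an interval of length $\sigma^2$ suffices to join two long blocks of
the matrix product, at a cost $O(\log(1/\sigma))$. Joining blocks
through a noisy step is an idea of Ledrappier and Young \cite{LY},
adapted to singular matrices by Froyland, Gonz\'alez-Tokman and Quas
\cite{FGQ}. In those papers the perturbation has a density in the
space of matrices. Here it is degenerate and may preserve subspaces,
which is why $\kappa_2$ has an algebraic form.

Section \ref{s2} contains notations and preliminary facts, and section
\ref{s3} contains examples. The results are stated in section
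\ref{s4} and proved in sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notations}

Vectors are rows. For vectors in $\R^n$ and $n\times n$ matrices,
$\|\cdot\|$ is the sum of the absolute values of the entries, and
$\bar M=M/\|M\|$. We write $P_x$ when $X_0=x$, and $P$ when
$X_0\sim\mu$. Throughout,
\[
\eps=\sigma^2,\qquad L=\log(1/\eps),
\]
and $c,C$ denote positive constants depending only on $\Lambda$ and
$h$.

Let $H_l$, $l\le d$, be the diagonal matrix formed by the $l$th
coordinates of $h_1,\dots,h_n$. Put $y\cdot H=\sum_ly_lH_l$ and
$Q=\sum_lH_l^2$. The values of $h$ are called \emph{levels}. For a
level $a$, let $\Pi_a$ be the coordinate projection on
$\{i:h_i=a\}$, and let $\Lambda_a=\Pi_a\Lambda\Pi_a$.

The Cauchy matrix of the Zakai equation is defined by
\[
dJ_{s,t}=J_{s,t}\big(\Lambda\,dt+\eps^{-1}dY_t\cdot H\big),\qquad
J_{s,s}=I ,
\]
and $\pi^\nu_t$ is the normalization of $\nu J_{0,t}$. For $\sigma=0$
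one observes the level process $Z_t=h(X_t)$. If it takes on $[s,t]$
the successive values $a_0,\dots,a_m$ for durations $t_0,\dots,t_m$,
the role of $J_{s,t}$ is played by
\begin{equation}\label{J0}
J^0_{s,t}=\Pi_{a_0}e^{t_0\Lambda_{a_0}}\,\Lambda\Pi_{a_1}
e^{t_1\Lambda_{a_1}}\cdots\Lambda\Pi_{a_m}e^{t_m\Lambda_{a_m}} .
\end{equation}
By the Bayes formula, if $X_0$ is uniformly distributed, then
\begin{equation}\label{bayes}
\begin{aligned}
\bar J_{0,T}(i,j)&=\mathrm{Prob}(X_0=i,X_T=j\mid Y_{[0,T]}),\\
\bar J^0_{0,T}(i,j)&=\mathrm{Prob}(X_0=i,X_T=j\mid Z_{[0,T]}).
\end{aligned}
\end{equation}
Every initial law has density at most $n$ with respect to the uniform
one. Hence, for $J$ as well as for $J^0$,
\begin{equation}\label{n3}
E\big[1/\bar J_{0,T}(X_0,X_T)\big]\le n^3 .
\end{equation}

Let $s_1\ge\dots\ge s_n$ denote singular values, and put
\[
\gamma_k(\sigma)=\lim_{t\to\infty}\frac1t\log
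\frac{s_k(J_{0,t})}{s_1(J_{0,t})},\qquad
\Gamma_k(\sigma)=\gamma_2(\sigma)+\dots+\gamma_k(\sigma).
\]
For $\sigma=0$ we use $J^0$ and integer $t$, and allow the value
$-\infty$. The limits exist and are nonrandom by the subadditive
ergodic theorem \cite{Ar}, applied to exterior powers. (For
$\sigma=0$, apply it to the matrices $\bar J^0_{j-1,j}$, whose top
exponent is finite by \eqref{n3}.) Since
$0\ge\gamma_2\ge\dots\ge\gamma_n$,
\begin{equation}\label{Gg}
\Gamma_k\le\gamma_k\le\Gamma_k/(k-1),\qquad k\ge2 .
\end{equation}

For a matrix $M$, let $M^{\wedge k}$ be its $k$th exterior power, and
let $M^{(k)}=\frac{d}{dt}(e^{tM})^{\wedge k}|_{t=0}$. Call a subspace
of $\wedge^k\R^n$ \emph{invariant} if it is preserved by
$\Lambda^{(k)}$, $Q^{(k)}$ and all $H_l^{(k)}$. Fix a maximal chain
$0=U_0\subset\dots\subset U_r=\wedge^k\R^n$ of invariant subspaces.
The quotients $F=U_j/U_{j-1}$ are the \emph{factors of order $k$}, and
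$\Lambda^F,Q^F,H_l^F$ are the operators induced on them.

The basis vector of $\wedge^k\R^n$ indexed by a $k$-element set
$I\subset\mathbb{S}$ is an eigenvector of $(H^{(k)},Q^{(k)})$. Its
joint eigenvalue, or \emph{weight}, is
$(\sum_{j\in I}h_j,\sum_{j\in I}|h_j|^2)$. We say that $I$
\emph{occurs} in $F$ if this is a joint eigenvalue of $(H^F,Q^F)$.
Define
\begin{equation}\label{kappa}
\kappa(F)=\frac12\sum_i\mu_i\min_{I\text{ occurs in }F}\
\sum_{j\in I}|h_j-h_i|^2,\qquad
\kappa_k=\min_{F\text{ of order }k}\kappa(F).
\end{equation}
By the Jordan--H\"older theorem, $\kappa_k$ does not depend on the
chain. Each $F$ is given a Euclidean norm $|\cdot|$ in which the
weight spaces are orthogonal, and $\|\cdot\|$ is the corresponding
operator norm.

Put $D_{s,t}=\exp\{\eps^{-1}((Y_t-Y_s)\cdot H-\frac12(t-s)Q)\}$. The
matrix $J_{s,t}D_{s,t}^{-1}$ solves a linear ordinary differential
equation. Iterating it gives
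\begin{equation}\label{dyson}
J_{s,t}=\sum_{m\ge0}\int_{s<t_1<\dots<t_m<t}
D_{s,t_1}\Lambda D_{t_1,t_2}\cdots\Lambda D_{t_m,t}\,dt_1\cdots dt_m .
\end{equation}
The same formula holds for $J^{\wedge k}$, with
$\Lambda^{(k)},H^{(k)},Q^{(k)}$ in place of $\Lambda,H,Q$. So
$J^{\wedge k}$ induces an operator $J^F$ on each factor. If
$g_{u,v}>0$ is multiplicative and $\|D^F_{u,v}\|\le Bg_{u,v}$ for all
$s\le u\le v\le t$, then
\begin{equation}\label{dy2}
\|J^F_{s,t}-D^F_{s,t}\|\le Bg_{s,t}\big(e^{CB(t-s)}-1\big),
\end{equation}
and likewise for $J$ itself.

\subsection{Filter stability}

The following fact is essentially contained in \cite{DZ}, \cite{AZ1}.

\begin{proposition}\label{p21}
For $\sigma>0$, $\gamma(\sigma)=\gamma_2(\sigma)$. The same limit is
obtained in \eqref{gam} for Lebesgue almost every fixed pair
$(\nu,\beta)$.
\end{proposition}

\begin{proof}
For probability vectors, the norms of $p-q$ and $p\wedge q$ are
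comparable. The entries of $J_{0,1}$ are positive, so the ratio
$\|\nu J_{0,t}\|/\|J_{0,t}\|$ is bounded below by a positive random
variable, uniformly in $\nu$ and $t\ge1$. Therefore
$\|\pi^\nu_t-\pi^\beta_t\|$ is comparable to
$|(\nu\wedge\beta)J^{\wedge2}_{0,t}|/\|J_{0,t}\|^2$. The vectors
$\nu\wedge\beta$ span $\wedge^2\R^n$, so almost all of them avoid any
given proper subspace. It remains to apply the theorems of Oseledets
and Fubini.
\end{proof}

Accordingly, we set $\gamma(0)=\gamma_2(0)$.

\subsection{Products of random matrices}

\begin{lemma}\label{l22}
Let $(A_j)$ be a bounded, stationary, mixing sequence of square
matrices, possibly singular, with top exponent $\chi$.
\begin{enumerate}
\item If the $A_j$ are block triangular, then $\chi$ is the largest of
the top exponents of the diagonal blocks.
\item Let $\chi>-\infty$ and $K>0$. Suppose that random matrices
$A_j'$, depending on $M$, satisfy
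$\max_{j\le M}\|A_j'-A_j\|\le e^{-M/K}$ with probability tending to
one as $M\to\infty$. Then $M^{-1}\log\|A_1'\cdots A_M'\|\to\chi$ in
probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b>\chi$ be real and let $\delta>0$. Choose $q$ so that
$E\max\{\log\|A_1\cdots A_q\|,(b-1)q\}<bq$. By the ergodic theorem,
the partial sums of these truncated logarithms over consecutive blocks
of length $q$ are linear up to $o(M)$, uniformly up to time $M$. Hence
a.s., for large $M$,
\begin{equation}\label{unif}
\|A_{i+1}\cdots A_j\|\le e^{b(j-i)+\delta M},\qquad 0\le i\le j\le M .
\end{equation}

With $r$ diagonal blocks, each block of $A_1\cdots A_M$ is a sum of
$O(M^r)$ terms. Each term is a product of at most $r$ runs of diagonal
blocks and at most $r$ bounded matrices. Applying \eqref{unif} to the
diagonal blocks gives the first claim, which is standard for
invertible matrices \cite{FK}.

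For the second claim, take $b=\chi+\delta$ with $\delta<1/(10K)$, and
expand the product in the differences $A_j'-A_j$. By \eqref{unif}, the
terms containing at least one difference have total norm at most
\[
e^{(b+\delta)M}\sum_{m\ge1}\big(Me^{|b|+\delta M-M/K}\big)^m
\le e^{(\chi+4\delta-1/K)M}
\]
for large $M$. The remaining term has norm $e^{(\chi+o(1))M}$.
\end{proof}

For $\sigma>0$, let $\chi(F)$ and $\chi_1$ be the top exponents of
$J^F$ and $J$. Part 1, applied to the normalized matrices, gives
\begin{equation}\label{maxF}
\Gamma_k=\max_{F\text{ of order }k}\chi(F)-k\chi_1 .
\end{equation}

\section{Counterexamples}\label{s3}

The examples below use the theorems of section \ref{s4}.

\subsection{Neither bound is exact in general}

Let $n=4$, $\lambda_{ij}=1$ for $i\ne j$, and $h=(0,0,1,1)$. The
vectors $e_1-e_2$ and $e_3-e_4$ are eigenvectors of both $\Lambda$ and
$H$. Each of them grows under $J_{0,t}$ at the exponential rate $-4$.
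On the quotient by these vectors, $J$ acts as the Cauchy matrix of a
symmetric two-state chain. By Theorem \ref{t1}, the exponents of the
latter are $\pm\frac14\sigma^{-2}+o(\sigma^{-2})$. Thus
$\sigma^2\gamma(\sigma)\to-1/4$, whereas \eqref{azu} and \eqref{azl}
give the values $0$ and $-1$.

For $d\ge2$, the formula in \eqref{azu} can fail even for one-to-one
$h$. Let $X$ consist of two independent chains with uniform invariant
laws, observed in separate channels. Let their observation functions
be $(0,2)$ and $(0,1,4)$. Then $J$ is a tensor product, and $\gamma$
is the larger of the two stability exponents. By Theorem \ref{t2},
$\sigma^2\gamma(\sigma)\to-\frac12\min\{4,\frac{11}3\}=-\frac{11}6$.
The formula in \eqref{azu} gives $-1$.

\subsection{A cyclic signal}\label{s32}

Let $X$ move along the cycle $1\to2\to3\to4\to1$. The transition
$1\to2$ has rate $\lambda$, and the others have rate one.

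(a) If $h=(1,2,3,4)$, then $\sigma^2\gamma(\sigma)\to-1/2$ by Theorem
\ref{t2}.

(b) Let $\lambda=1$ and $h=(0,0,1,1)$. The vectors $e_1\wedge e_2$ and
$e_3\wedge e_4$ each span a weight space. For the cyclic shift
$S=\Lambda+I$,
\[
(e_1\wedge e_2)(S^{(2)})^4=2\,e_3\wedge e_4-2\,e_1\wedge e_2 ,
\]
and the same holds with the two vectors interchanged. An invariant
subspace therefore contains both or neither. So $\{1,2\}$ and
$\{3,4\}$ occur in one factor, and $\kappa_2=0$. The matrix $J^0$ has
rank one after the first observed jump. By Theorem \ref{t4},
$|\gamma(\sigma)|$ is of exact order $\log(1/\sigma)$.

(c) Let $h=(1,0,1,0)$. Then $J^0$ has two nonzero entries, in
different rows and columns. They are the likelihoods of the true path
and of the path shifted by two states. Over one turn, of mean duration
$3+1/\lambda$, their log-ratio has mean $(\lambda-1)^2/\lambda$. By
Theorem \ref{t3},
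\[
\gamma(\sigma)\to-\frac{(\lambda-1)^2}{3\lambda+1}.
\]

(d) The case $\lambda=1$ in (c) is the example of \cite{DZ} and
\cite[section 3]{BCL}. For it, Theorem \ref{t5} gives
$c\sigma^2\le|\gamma(\sigma)|\le C\sigma^2\log^3(1/\sigma)$.

\section{Main results}\label{s4}

In this section $2\le k\le n$, and all inequalities are asserted for
sufficiently small $\sigma>0$.

\subsection{Fast forgetting}

\begin{theorem}\label{t1}
For every irreducible $\Lambda$ and every $h$, we have $\kappa_1=0$,
$\sigma^2\chi_1\to\frac12\sum_i\mu_i|h_i|^2$, and
\[
\lim_{\sigma\to0}\sigma^2\gamma_k(\sigma)=-(\kappa_k-\kappa_{k-1}).
\]
In particular, $\lim_{\sigma\to0}\sigma^2\gamma(\sigma)=-\kappa_2$.
\end{theorem}

By \eqref{Gg}, the limit is negative if and only if $\kappa_k>0$.

\begin{theorem}\label{t2}
Let $d=1$.
\begin{enumerate}
\item If $\Lambda$ and $H$ have no common invariant subspace other
than $0$ and $\R^n$, then
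\[
\lim_{\sigma\to0}\sigma^2\gamma(\sigma)=
-\frac12\sum_i\mu_i\min_{j\ne i}(h_i-h_j)^2 .
\]
\item If $h$ is one-to-one, then
$\sigma^2\gamma_k(\sigma)\to-\frac12\sum_i\mu_i\delta_k(i)^2$, where
$0=\delta_1(i)\le\dots\le\delta_n(i)$ are the numbers $|h_j-h_i|$,
$j\in\mathbb{S}$, in increasing order.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
These limits depend on $\Lambda$ only through $\mu$. The state that is
hardest to distinguish from $i$ sets the rate, however far from $i$ it
lies in the transition graph.
\end{remark}

\subsection{Slow forgetting}

\begin{theorem}\label{t3}
For every irreducible $\Lambda$ and every $h$,
$\lim_{\sigma\to0}\gamma_k(\sigma)=\gamma_k(0)$ in $[-\infty,0]$.
\end{theorem}

\begin{theorem}\label{t4}
\begin{enumerate}
\item If $\kappa_k=0$, then $\gamma_k(\sigma)\ge-C\log(1/\sigma)$.
\item If $P(\rank J^0_{0,T}<k)>0$ for some $T$, then
$\gamma_k(\sigma)\le-c\log(1/\sigma)$.
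\item If $\Lambda$ has rational entries and $\gamma_k(0)=-\infty$,
then the assumption of part 2 holds.
\end{enumerate}
\end{theorem}

Let $\dist(i,j)$ be the least number of transitions leading from $i$
to $j$, and let $\varrho=\max_{i,j}\{\dist(i,j)+\dist(j,i)\}$.

\begin{theorem}\label{t5}
\begin{enumerate}
\item For every $h$, $\gamma(\sigma)\le-c\sigma^{\varrho-2}$.
\item If $\gamma_k(0)=0$, then
$\gamma_k(\sigma)\ge-C\sigma^2\log^3(1/\sigma)$.
\end{enumerate}
\end{theorem}

Together, these theorems give the following classification.

\begin{corollary}\label{cor}
As $\sigma\to0$, exactly one of the following holds.
\begin{enumerate}
\item $\kappa_2>0$, and $\gamma(\sigma)\sim-\kappa_2\sigma^{-2}$.
\item $\kappa_2=0$ and $\gamma(0)=-\infty$. Then
$\gamma(\sigma)\to-\infty$ and $|\gamma(\sigma)|=O(\log(1/\sigma))$.
For rational $\Lambda$, this order is exact.
\item $-\infty<\gamma(0)<0$, and $\gamma(\sigma)\to\gamma(0)$.
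\item $\gamma(0)=0$, and
$c\sigma^{\varrho-2}\le|\gamma(\sigma)|\le C\sigma^2\log^3(1/\sigma)$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
In case 2 we do not identify the constant, and for irrational
$\Lambda$ we do not exclude growth slower than logarithmic. In case 4
we do not determine the power of $\sigma$ for every model. Section
\ref{s32}(d) shows that the power $2$ in the upper bound is optimal.
\end{remark}

\section{Proofs for fast forgetting}\label{s5}

\subsection{Auxiliary lemmas}

Throughout, $F$ is a factor of order $k\ge1$. Put
\[
w(s)=\eps^{-1}\sup\{|Y_v-Y_u|:s\le u\le v\le s+2\eps\}.
\]
Up to a bounded term, $w(s)$ is the oscillation of a Wiener process
over an interval of length $2$. So $w(0)$ is tight, and a union bound
gives
\begin{equation}\label{reg}
P_x\Big(\sup_{s\le1/\eps}w(s)>L^{2/3}\Big)\to0,\qquad\eps\to0 .
\end{equation}

\begin{lemma}\label{l51}
Let $\eps$ be small and $w(s)\le L^{2/3}$. Then
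$B=e^{C(1+w(s))}=\eps^{-o(1)}$, with a suitable $C$, bounds the norms
of $J_{s,t}$, $J^F_{s,t}$ and their inverses for
$s\le t\le s+2\eps$. Moreover,
\[
B^{-1}\eps^{\dist(i,j)}\le J_{s,s+\eps}(i,j)\le B\eps^{\dist(i,j)} .
\]
\end{lemma}

\begin{proof}
On this interval the matrices $D_{u,v}$, $D^F_{u,v}$ and their
inverses are bounded by some $B_0=e^{C(1+w(s))}$. By \eqref{dy2}, $J$
and $J^F$ differ from them by at most $\eps^{1/2}$. This gives the
norm bounds.

Add a multiple of $I$ to $\Lambda$ to make it nonnegative. This changes
$J_{s,s+\eps}$ by a factor $1+O(\eps)$. The $(i,j)$ entry of the $m$th
term of \eqref{dyson} is then nonnegative and at most
$(C\eps B_0)^mB_0$. It vanishes for $m<\dist(i,j)$, and is at least
$c\eps^mB_0^{-m-1}$ for $m=\dist(i,j)$.
\end{proof}

The next lemma excludes cancellations. Let $\theta$ be uniform on
$[1,2]$ and independent of $(X,W)$.

\begin{lemma}\label{l52}
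For every $\delta>0$ there is $N$ such that, for all small $\eps$, all
$x$, and all unit vectors $u\in F$ and $v\in F^*$,
\[
P_x\big(|uJ^F_{0,\eps\theta}v|\le\eps^N\big)\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the unital algebra generated by
$\Lambda^F,Q^F,H^F_l$, and let $q=\dim\mathcal{A}$. For numbers
$z,\alpha$ and a continuous path $y$ on $[0,1]$ with $y_0=0$, let
$\Phi(z,\alpha,y)$ be the series \eqref{dyson} on $[0,1]$, with
$\Lambda$ replaced by $z\alpha^2\Lambda^F$ and $D_{r,r'}$ by
\[
\exp\big\{\alpha(y_{r'}-y_r)\cdot H^F-\tfrac12\alpha^2(r'-r)Q^F\big\}.
\]
This $\mathcal{A}$-valued function is continuous, and it extends to an
entire function along every line. A change of time gives
\[
J^F_{0,\eps\theta}=\Phi(\eps,\sqrt\theta,y),\qquad
y_r=Y_{\eps\theta r}/(\eps\sqrt\theta).
\]
Given $X$ and $\theta$, the path $y$ is a Wiener process with a
bounded drift. By the Cameron--Martin formula and the Cauchy--Schwarz
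inequality, it suffices to prove the claim when $y$ is a Wiener
process independent of $\theta$.

\emph{Step 1: for a small fixed $z_1>0$, the values of
$\Phi(z_1,\cdot,\cdot)$ span $\mathcal{A}$.}
Put $A=z_1\Lambda^F-\frac12Q^F$. Piecewise linear paths and arbitrary
$\alpha>0$ produce all finite products of the matrices
$e^{s(A+\xi\cdot H^F)}$, $s>0$, $\xi\in\R^d$. Their linear span is an
algebra $\mathcal{A}'$ containing $I$, $A$ and the $H^F_l$. It
therefore contains the joint eigenprojections $P_b$ of the $H_l^F$,
and also
\[
\sum_bP_bAP_b=z_1\Lambda'-\tfrac12Q^F,\qquad
\Lambda'=\sum_bP_b\Lambda^FP_b .
\]
A transition of one of the $k$ indices preserves the sum of their
levels only if it stays within a level. So $\Lambda'$ is induced by
$(\sum_a\Lambda_a)^{(k)}$, and it commutes with $Q^F$. For small
$z_1$, the restrictions of $z_1\Lambda'-\frac12Q^F$ to different
eigenspaces of $Q^F$ have disjoint spectra. The eigenprojections of
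$Q^F$ are then polynomials in this operator. Hence
$Q^F,\Lambda^F\in\mathcal{A}'$.

\emph{Step 2: a random determinant.}
Let $\Phi_1(z),\dots,\Phi_q(z)$ be built from $q$ independent copies
$(\alpha_j,y_j)$ of $(\sqrt\theta,y)$. Let $\Delta(z)$ be the
determinant of their coordinates in an orthonormal basis of
$\mathcal{A}$. As a function of $(\alpha_j,y_j)_{j\le q}$,
$\Delta(z_1)$ is continuous and analytic along lines. By Step 1 it is
not identically zero.

Such a function is a.s.\ nonzero. Indeed, we may replace the law of
the $\alpha_j$ by a Gaussian one. Fix a countable dense set of
Cameron--Martin directions. Through every point there is a line, in
one of these directions, on which the function does not vanish
identically. Such a line contains only countably many zeros. The
conditional laws on the lines of a given direction have no atoms, so
the zero set is a countable union of null sets.

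Thus $z\mapsto\Delta(z)$ is a.s.\ a nonzero entire function, and its
order of vanishing at $0$ is finite. Consequently there is $N_1$ such
that $|\Delta(\eps)|>\eps^{N_1}$ with probability at least
$1-\delta^q/2$, for all small $\eps$.

\emph{Step 3.}
Since $F$ has no nontrivial invariant subspace, $u\mathcal{A}=F$. So
the functional $M\mapsto uMv$ is nonzero on $\mathcal{A}$. By
compactness its norm is at least $c$, uniformly in $u,v$. Suppose that
\[
|u\Phi_j(\eps)v|\le\eps^{N_1+2}\quad\text{and}\quad
\|\Phi_j(\eps)\|\le\eps^{-1/q}\qquad\text{for all }j\le q .
\]
Taking the first coordinate proportional to this functional, we get
$|\Delta(\eps)|\le C\eps^{N_1+1}<\eps^{N_1}$. The norm bounds hold
with probability tending to one. By independence, the $q$th power of
the probability of $\{|u\Phi_1(\eps)v|\le\eps^{N_1+2}\}$ is at most
$\delta^q/2+o(1)$.
\end{proof}

We now turn an estimate on one block into a lower bound for $\chi(F)$.
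Let
\[
m_F(i)=\max_{I\text{ occurs in }F}\ \sum_{j\in I}
\big(h_i\cdot h_j-\tfrac12|h_j|^2\big),
\]
so that $\mu(m_F)=\frac k2\mu(|h|^2)-\kappa(F)$. We compare $J^F$ with
one of the two scalar processes
\begin{equation}\label{g}
g_{s,t}=\exp\Big(\eps^{-1}\int_s^tm_F(X_u)\,du\Big)
\qquad\text{or}\qquad g_{s,t}=\|J_{s,t}\|^k .
\end{equation}
Both are continuous in $t$ and submultiplicative. Their exponents
$\chi(g)$ are $\mu(m_F)/\eps$ and $k\chi_1$, respectively.

\begin{proposition}\label{p53}
For every $\delta>0$ there is $N$ such that the following holds for
all small $\eps$. Let $T>0$, $\ell\ge0$ and $p>\delta$, and suppose
that for every $x$
\begin{equation}\label{hyp}
P_x\big(g_{0,t}\|J^F_{t,T}\|\le e^\ell\|J^F_{0,T}\|
\text{ for all }t\le T\big)\ge p .
\end{equation}
Then
\[
\chi(F)-\chi(g)\ge-\frac{\ell+NL}{(p-\delta)T}.
\]
\end{proposition}

\begin{proof}
Let $N_0$ be given by Lemma \ref{l52} for $\delta/(2n)$, and put
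$N=N_0+3$. Fix a unit vector $u\in F$. Set $\zeta=\eps\theta$ and
\[
\tau=(\zeta+T)\wedge
\inf\big\{t:|uJ^F_{0,t}|\le e^{-\ell}\eps^Ng_{0,t}\big\}.
\]
We claim that $P_x(\tau\ge T)\ge p-\delta$.

Let $v$ be a top singular vector of $G=J^F_{\zeta,\zeta+T}$, so that
$|u'G|\ge|u'v|\,\|G\|$ for all $u'\in F$. Given $X_\zeta$, it is
independent of $\theta$ and $J_{0,\zeta}$. Summing over the $n$ values
of $X_\zeta$, we see from Lemma \ref{l52} that
$|uJ^F_{0,\zeta}v|>\eps^{N_0}$ with probability at least $1-\delta/2$.
Intersect this event with $\{w(0)\le L^{2/3}\}$ and with the event in
\eqref{hyp}, shifted by $\zeta$. The intersection has probability at
least $p-\delta$.

On it, Lemma \ref{l51} gives $|uJ^F_{0,t}|\ge\eps$ and
$g_{0,t}\le\eps^{-1}$ for $t\le\zeta$. For $\zeta\le t\le\zeta+T$,
\[
|uJ^F_{0,t}|\ge\frac{|uJ^F_{0,\zeta+T}|}{\|J^F_{t,\zeta+T}\|}
\ge\frac{\eps^{N_0}\|G\|}{\|J^F_{t,\zeta+T}\|}
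\ge\eps^{N_0}e^{-\ell}g_{\zeta,t}
\ge\eps^{N_0+1}e^{-\ell}g_{0,t}.
\]
So $\tau=\zeta+T$ on the intersection, and the claim follows.

By continuity, $|uJ^F_{0,\tau}|\ge e^{-\ell}\eps^Ng_{0,\tau}$ always
holds. Repeat the construction at time $\tau$, with the normalization
of $uJ^F_{0,\tau}$ and a fresh copy of $\theta$, and continue in this
way. Since $g$ is submultiplicative, the resulting stopping times
satisfy
\[
|uJ^F_{0,\tau_m}|\ge e^{-m(\ell+NL)}g_{0,\tau_m}.
\]
Each step lasts at least $T$ with conditional probability at least
$p-\delta$. The law of large numbers for bounded martingale
differences gives $\varliminf\tau_m/m\ge(p-\delta)T$. Take logarithms
and divide by $\tau_m$.
\end{proof}

\subsection{The proof of Theorem \ref{t1}}

Take the first $g$ in \eqref{g}. Let $T=\eps M$ and
$B=\exp(C\sigma^{-1}\sup_{t\le T}|W_t|)$. On the weight space of $I$,
the operator $D^F_{u,v}$ is multiplication by
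\[
\exp\Big\{\eps^{-1}\int_u^v\sum_{j\in I}
\big(h(X_s)\cdot h_j-\tfrac12|h_j|^2\big)ds
+\sigma^{-1}(W_v-W_u)\cdot\sum_{j\in I}h_j\Big\}.
\]
Hence $\|D^F_{u,v}\|\le Bg_{u,v}$ on $[0,T]$. By \eqref{dy2},
$\|J^F_{0,T}\|\le Bg_{0,T}e^{CBT}$. Brownian scaling gives
$E\log B\le C\sqrt M$ and $EB\le Ce^{CM}$. By subadditivity,
\[
\eps\chi(F)\le M^{-1}E\log\|J^F_{0,T}\|
\le\mu(m_F)+CM^{-1/2}+C\eps e^{CM}.
\]
Letting $\eps\to0$ and then $M\to\infty$, we get
$\varlimsup\eps\chi(F)\le\mu(m_F)$.

For the lower bound take $M=L^{4/3}$. With probability tending to one,
$X$ is constant on $[0,T]$ and
$\sigma^{-1}\sup_{t\le T}|W_t|\le M^{2/3}$. On this event
$B=\eps^{-o(1)}$ and $\|D^F_{0,T}\|\ge B^{-1}g_{0,T}$. Moreover, by
\eqref{dy2}, $\|J^F_{t,T}-D^F_{t,T}\|\le\eps^{1/2}g_{t,T}$ for all
$t\le T$. Therefore
\[
g_{0,t}\|J^F_{t,T}\|\le2Bg_{0,T}\le4B^2\|J^F_{0,T}\| ,
\]
and \eqref{hyp} holds with $\ell=L$ and $p=1/2$. Proposition
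\ref{p53} with $\delta=1/4$ gives
$\eps\chi(F)\ge\mu(m_F)-CL^{-1/3}$. We have proved that
\begin{equation}\label{limF}
\lim_{\eps\to0}\eps\chi(F)=\tfrac k2\mu(|h|^2)-\kappa(F).
\end{equation}

Let $k=1$, and let $U_j$ be the first member of the chain that
contains $\mu$. Then $\Lambda$ is invertible on $U_{j-1}$. So all
vectors of $U_{j-1}=U_{j-1}\Lambda$ have zero sum. For each level $a$,
the vector $\mu\Pi_a$ belongs to $U_j$ and has positive sum. Thus
every level occurs in $U_j/U_{j-1}$, and $\kappa_1=0$. Now
\eqref{maxF} and \eqref{limF} give $\eps\chi_1\to\frac12\mu(|h|^2)$
and $\eps\Gamma_k\to-\kappa_k$. \qed

\subsection{The proof of Theorem \ref{t2}}

We begin with part 2. Let $E_{ij}$ be the matrix units. For $i\ne j$,
the operator $E_{ij}^{(k)}$ shifts weights by
$(h_j-h_i,h_j^2-h_i^2)$. Since $h$ is scalar and one-to-one, this
shift determines $(i,j)$. So $\lambda_{ij}E_{ij}^{(k)}$ is obtained
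from $\Lambda^{(k)}$ by means of the projections on weight spaces, and
it preserves every invariant subspace. By irreducibility of $\Lambda$,
the $E_{ij}$ with $\lambda_{ij}>0$ generate the Lie algebra
$\mathfrak{sl}_n$, which acts irreducibly on $\wedge^k\R^n$. There is
thus a single factor, and
$\kappa_k=\frac12\sum_i\mu_i\sum_{j\le k}\delta_j(i)^2$.

For part 1 we use standard facts on highest weight modules \cite{H}.
A real matrix commuting with $\Lambda$ and $H$ maps $\mu$ to a
multiple of $\mu$, so it is scalar by Schur's lemma. Hence the complex
Lie algebra generated by $I,\Lambda,H,H^2$ acts irreducibly on
$V=\mathbb{C}^n$. It is therefore the sum of the scalars and a
semisimple algebra. Choose a Cartan subalgebra containing $H$ and
$H^2$. Each weight $\xi$ of $V$ satisfies $\xi(H^2)=\xi(H)^2$. It
follows that, for roots $\alpha,\beta$ (possibly equal),
\begin{equation}\label{par}
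\xi,\ \xi-\alpha,\ \xi-\beta,\ \xi-\alpha-\beta
\text{ are weights of }V\quad\Longrightarrow\quad\alpha(H)\beta(H)=0 .
\end{equation}
Let $\xi_0$ be the highest weight, and let $\Sigma$ be the set of
simple roots not orthogonal to it. Every simple ideal contains a root
of $\Sigma$. We choose $\alpha\in\Sigma$ as follows.

If all roots of some simple ideal vanish on $H$, take $\alpha$ in that
ideal. Otherwise the Weyl group can move every root to one that does
not vanish on $H$, independently in the different ideals. Two simple
ideals would then contradict \eqref{par}. So would a root string of
three weights, which exists if $|\Sigma|\ge2$, since $\xi_0$ then
pairs with the highest coroot to at least $2$. Hence, in this second
case, $\Sigma$ consists of a single root $\alpha$.

The module $\wedge^2V$ has an irreducible submodule with highest
weight $2\xi_0-\alpha$. Consequently there is a factor $F$ of order
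$2$ whose complexification contains all the weights
$\omega\xi_0+\omega(\xi_0-\alpha)$, with $\omega$ in the Weyl group.

Given $i$, choose $\omega$ so that $-(H-h_i)^2$ is dominant for the
positive system transformed by $\omega$. Then $(H-h_i)^2$ takes its
least value, zero, at $\omega\xi_0$. In the first case it also
vanishes at $\omega(\xi_0-\alpha)$. In the second case, $\xi_0$ has
multiplicity one and all other weights are below or equal to
$\xi_0-\alpha$. So the value at $\omega(\xi_0-\alpha)$ is the second
smallest eigenvalue of $(H-h_i)^2$.

In both cases, for every $i$, the minimum in \eqref{kappa} for $F$
equals the minimum over all pairs $I$. Thus
$\kappa_2=\frac12\sum_i\mu_i\min_{j\ne i}(h_i-h_j)^2$. \qed

\section{Proofs for slow forgetting}\label{s6}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{l61}
For small $\eps$, $1\le T\le1/\eps$ and every $x$,
\[
E_x\|\bar J_{0,T}-\bar J^0_{0,T}\|\le CT\eps L^2 .
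\]
\end{lemma}

\begin{proof}
We may assume that $h$ is not constant and, at the cost of a factor
$n$, that $X_0$ is uniform. Write $\bar J^0[Z]$ for $\bar J^0_{0,T}$.
Given $Z$, the process $Y$ is independent of $X$. So \eqref{bayes}
gives $\bar J_{0,T}=E(\bar J^0[Z]\mid Y_{[0,T]})$. Let $Z'$ be a
conditionally independent copy of $Z$ given $Y_{[0,T]}$. It suffices
to estimate $E\|\bar J^0[Z']-\bar J^0[Z]\|$. Note that
$W'_t=\sigma^{-1}(Y_t-\int_0^tZ'_s\,ds)$ is a Wiener process.

Let $\eta=C_0\eps L$, and let $b$ be the least distance between
levels. If $C_0$ is large, then outside an event of probability
$CT\eta$:
\begin{enumerate}
\item[(i)] the increments of $\sigma W$ and $\sigma W'$ over all
subintervals of $[0,T]$ of length $\eta$ are less than $b\eta/2$;
\item[(ii)] all durations $t_j$ of $Z$ and $t_j'$ of $Z'$ on $[0,T]$,
including the first and the last, exceed $7\eta$.
\end{enumerate}
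Here (i) follows from the Gaussian tail bound. For (ii), the jump
intensity is bounded, so the expected number of durations shorter than
$s\le1$ is at most $CTs$.

By (i), $Z$ and $Z'$ cannot be constant and different on an interval
of length $\eta$. Suppose that $Z$ jumps from $a$ to $a'$ at time $t$.
By (ii), $Z'$ has at most one jump in $(t-3\eta,t+3\eta)$. So it is
constant on an interval of length $\eta$ on each side of $t$, where it
must equal $a$ and $a'$, respectively. The same argument applies with
$Z$ and $Z'$ interchanged. Thus the two paths visit the same sequence
of levels, and $|t_j-t_j'|\le6\eta$.

We have, entrywise,
\[
\Big|\frac{d}{dt}e^{t\Lambda_a}\Big|\le C(1+1/t)\,e^{t\Lambda_a}.
\]
For $t\le1$ this holds because each nonzero entry is a power of $t$
times a positive analytic function on $[0,1]$. For $t>1$, multiply the
inequality at $t=1$ by $e^{(t-1)\Lambda_a}$. By \eqref{J0}, the
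entries of $J^0[Z']$ and $J^0[Z]$ therefore agree up to a factor
$e^{\pm S}$, where
\[
S=C\eta\sum_j(1+1/t_j+1/t_j').
\]
So the normalized matrices differ by at most
$\min\{2,e^{2S}-1\}\le CS$. The bound on the number of short durations
shows that the expectation of $S$ on the event (ii) is at most
$CT\eta\log(1/\eta)$.
\end{proof}

In particular, $(\bar J^0_{0,T})^{\wedge k}$ is a limit in probability
of operators preserving all invariant subspaces. So it too acts on the
factors. Put
\[
R^F_T(\sigma)=\frac{\|J^F_{0,T}\|}{\|J_{0,T}\|^k},\qquad
\Gamma_F(\sigma)=\lim_{T\to\infty}\frac1T\log R^F_T(\sigma),
\]
with $J^0$ and integer $T$ when $\sigma=0$. Define $R_T(\sigma)$ in the
same way, with $\wedge^k\R^n$ in place of $F$. These ratios are
bounded by $C$, and they are Lipschitz functions of $\bar J_{0,T}$. By
Lemma \ref{l22}, $\Gamma_k=\max_F\Gamma_F$ for all $\sigma\ge0$.

\begin{lemma}\label{l62}
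For $\sigma\ge0$ and integer $T\ge1$,
\[
T\,\Gamma_F\le E\log R^F_T+3k\log n,\qquad
T\,\Gamma_k\le E\log R_T+3k\log n .
\]
\end{lemma}

\begin{proof}
The norm of $J^F_{0,mT}$ is at most the product of the norms of its
$m$ blocks of length $T$. Since the entries of $J$ are nonnegative,
\[
\|J_{0,mT}\|\ge\prod_{j=1}^mJ_{(j-1)T,jT}(X_{(j-1)T},X_{jT}).
\]
The ergodic theorem gives
$T\Gamma_F\le E\log R^F_T-kE\log\bar J_{0,T}(X_0,X_T)$. Now use
\eqref{n3} and Jensen's inequality. The second bound is proved in the
same way.
\end{proof}

\begin{lemma}\label{l63}
For every $\delta>0$ there is $N$ such that the following holds for
all small $\eps$. If $1\le T\le1/\eps$, $\ell\ge0$, $p>\delta$, and
$P_x(R^F_T(\sigma)\ge e^{-\ell})\ge p$ for all $x$, then
\[
\Gamma_k(\sigma)\ge-\frac{\ell+NL}{(p-\delta)T}.
\]
\end{lemma}

\begin{proof}
Work on the complement of the event in \eqref{reg}. For
$t\le T-\eps$, positivity gives
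\[
\|J_{0,T}\|\ge\|J_{0,t}\|\,\min_{i,j}J_{t,t+\eps}(i,j)\,
\|J_{t+\eps,T}\| .
\]
For $t>T-\eps$ we have $\|J_{0,t}\|\le\|J_{0,T}\|\,\|J_{t,T}^{-1}\|$.
In both cases Lemma \ref{l51} yields
$\|J_{0,t}\|\,\|J_{t,T}\|\le\eps^{-n}\|J_{0,T}\|$. Take
$g_{s,t}=\|J_{s,t}\|^k$. If also $R^F_T\ge e^{-\ell}$, then
\[
g_{0,t}\|J^F_{t,T}\|\le C\eps^{-nk}\|J_{0,T}\|^k
\le\eps^{-nk-1}e^\ell\|J^F_{0,T}\| .
\]
Thus \eqref{hyp} holds with $\ell+(nk+1)L$ and $p-\delta/2$ in place
of $\ell$ and $p$. Apply Proposition \ref{p53} with $\delta/2$.
\end{proof}

\subsection{The proof of Theorem \ref{t3}}

It suffices to prove that $\Gamma_k(\sigma)\to\Gamma_k(0)$ for every
$k$. Indeed, one then takes differences if $\Gamma_k(0)$ is finite,
and uses \eqref{Gg} if it is not.

By Lemmas \ref{l61} and \ref{l62} and Fatou's lemma,
\[
\varlimsup_{\sigma\to0}\Gamma_k(\sigma)\le
T^{-1}\big(E\log R_T(0)+3k\log n\big).
\]
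Letting $T\to\infty$ and using Fatou's lemma again, we bound the
left-hand side by $\Gamma_k(0)$.

Now let $\Gamma_k(0)>-\infty$, and choose $F$ with
$\Gamma_F(0)=\Gamma_k(0)$. Fix $K>0$ and put $M=\lceil KL\rceil$. By
Lemma \ref{l61}, with probability tending to one,
\[
\max_{j\le M}\|\bar J_{j-1,j}-\bar J^0_{j-1,j}\|\le\eps^{1/2}.
\]
Since $C\eps^{1/2}\le e^{-M/(3K)}$ for small $\eps$, part 2 of Lemma
\ref{l22} applies to these matrices and to the operators they induce
on $F$. Hence $M^{-1}\log R^F_M(\sigma)\to\Gamma_k(0)$ in probability.

For $0<\delta<1/2$, apply Lemma \ref{l63} with $T=M$, $p=1-\delta$ and
$\ell=(|\Gamma_k(0)|+\delta)M$. We obtain
\[
\varliminf_{\sigma\to0}\Gamma_k(\sigma)\ge
-\frac{|\Gamma_k(0)|+\delta+N/K}{1-2\delta},
\]
where $N$ depends on $\delta$ but not on $K$. Let $K\to\infty$ and
then $\delta\to0$. \qed

\subsection{The proof of Theorem \ref{t4}}

Let $\kappa(F)=0$ for a factor of order $k$. Then, for every level
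$a$, the weight $(ka,k|a|^2)$ is present in $F$. Let $P^a$ be the
projection on its weight space. In $\wedge^k\R^n$ this space is
spanned by the sets $I$ that lie entirely in level $a$.

With $P_x$-probability at least $c$, the signal does not jump on
$[0,1]$. Then $J^0_{0,1}=\Pi_ae^{\Lambda_a}$ with $a=h_x$. It induces
on $F$ the nonzero operator $P^a\exp(P^a\Lambda^FP^a)$. By Lemma
\ref{l61}, $P_x(R^F_1(\sigma)\ge c)\ge c$ for small $\eps$. Lemma
\ref{l63} with $T=1$ and \eqref{Gg} give
$\gamma_k\ge\Gamma_k\ge-CL$. This proves part 1.

In part 2 we may take $T$ to be an integer, since the rank is
nonincreasing in time. Then $R_T(0)=0$ with some probability $p>0$. By
Lemma \ref{l61}, $R_T(\sigma)\le\eps^{1/2}$ with probability at least
$p/2$ for small $\eps$. Hence $E\log R_T(\sigma)\le C-pL/4$. The claim
follows from Lemma \ref{l62} and \eqref{Gg}.

Part 3 is proved in the appendix. \qed

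\subsection{The proof of Theorem \ref{t5}}

Part 1 uses the method of \cite{AZ2}. A positive matrix $A$ contracts
the Hilbert projective metric by a factor at most
$e^{-2\sqrt{\psi(A)}}$, where
\[
\psi(A)=\min_{i,j,i',j'}\frac{A(i,i')A(j,j')}{A(i,j')A(j,i')}
\]
(see \cite{Se}). On probability vectors, this metric dominates a
multiple of the total variation distance. The ergodic theorem
therefore gives
$\gamma(\sigma)\le-2\eps^{-1}E\sqrt{\psi(J_{0,\eps})}$. By the
triangle inequality,
\[
\dist(i,i')+\dist(j,j')-\dist(i,j')-\dist(j,i')\le\varrho .
\]
Since $w(0)$ is tight, Lemma \ref{l51} gives
$\psi(J_{0,\eps})\ge c\eps^\varrho$ with probability at least $1/2$.
Thus $\gamma(\sigma)\le-c\eps^{\varrho/2-1}$.

For part 2, note that $\Gamma_k(0)=0$. Choose $F$ with
$\Gamma_F(0)=0$. By Lemma \ref{l62}, $E\log R^F_T(0)\ge-3k\log n$ for
every integer $T$. As $R^F_T(0)\le C$, there is $c_0\in(0,1)$,
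independent of $T$, such that
\[
P_x\big(R^F_T(0)\ge2c_0\big)\ge3/4\qquad\text{for all }x .
\]
Take $T=\lfloor c_1/(\eps L^2)\rfloor$ with a small constant $c_1$. By
Lemma \ref{l61}, $P_x(R^F_T(\sigma)\ge c_0)\ge1/2$. Lemma \ref{l63}
now gives $\gamma_k\ge\Gamma_k\ge-CL/T\ge-C\eps L^3$. \qed

\appendix
\section{Proof of part 3 of Theorem \ref{t4}}

Let $\Lambda$ be rational, and suppose that $\rank J^0_{0,T}\ge k$
a.s.\ for all $T$. We show that $\gamma_k(0)>-\infty$.

Let $T_m$ be the $m$th jump time of $X$, and condition on the states
visited up to $T_m$. The holding times $t_1,\dots,t_m$ are then
independent exponential variables, and
\[
(J^0_{0,T_m})^{\wedge k}=B_0e^{t_1M_1}B_1\cdots e^{t_mM_m}B_m ,
\]
where the $B_j$ and $M_j$ belong to a fixed finite set of rational
matrices. Some entry $f(t_1,\dots,t_m)$ is not identically zero. In
each variable, $f$ belongs to the solution space $\mathcal{E}$ of a
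fixed linear differential equation with constant coefficients, of
order $q$, say. So $\partial^\alpha f(0)\ne0$ for some multi-index
with all $\alpha_j<q$. This derivative is an entry of a product of at
most $qm+1$ matrices from our finite set. Clearing denominators gives
$|\partial^\alpha f(0)|\ge C^{-m}$.

Give $\mathcal{E}$ the norm $\|\phi\|=\max_{r<q}|\phi^{(r)}(0)|$. Its
unit sphere is a compact family of nonzero entire functions. Factoring
out their zeros in a fixed disc shows that $\int_0^1\log^-|\phi|$ is
bounded on this sphere. Translation by one is an invertible linear map
of $\mathcal{E}$, so $\int_j^{j+1}\log^-|\phi|\le C(1+j)$ there.
Summing against an exponential density, we get
\[
E\log|\phi(t_j)|\ge\log\|\phi\|-C,\qquad\phi\in\mathcal{E}.
\]
Applying this in one variable after another gives
$E\log|f|\ge\log|\partial^\alpha f(0)|-Cm$. Hence
\begin{equation}\label{A1}
E\log\|(J^0_{0,T_m})^{\wedge k}\|\ge-Cm .
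\end{equation}

On the other hand, $\|J^0_{s,t}\|\le C^{1+r}$ if $X$ jumps $r$ times on
$[s,t]$. Therefore
\[
\|(J^0_{0,T_m})^{\wedge k}\|\le C^mR_{\lfloor T_m\rfloor}(0).
\]
The ratio $T_m/m$ has a positive limit. If $\gamma_k(0)=-\infty$, then
$m^{-1}\log\|(J^0_{0,T_m})^{\wedge k}\|$ is bounded above and tends to
$-\infty$ a.s. By Fatou's lemma this contradicts \eqref{A1}. \qed

\end{document}
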